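\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ddc}{dd^c}
\newenvironment{pf}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}
\title{A sharp lower bound for the projections\\ of an analytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Among the analytic subsets of pure dimension $k$ of the unit ball of
$\C^n$ that contain a point $p$, the flat balls centred at $p$ are the only
ones which minimize the mean volume of the projections onto $k$-planes,
counted without multiplicity. This extends the Alexander--Taylor--Ullman
inequality to every dimension, with the sharp constant, on average over
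orthonormal bases. For a prescribed basis the sharp constant is obtained
only in special cases.
\end{abstract}

Let $B$ be the unit ball of $\C^n$ and let $1\le k\le n-1$. For a subset
$I\subset\{1,\dots,n\}$ with $k$ elements, denote by $\pi_I:\C^n\to\C^I$
the coordinate projection. For a closed subset $X$ of $B$, put
$$\sigma(X):=\sum_{\#I=k}\vol\pi_I(X),\qquad
\overline\sigma(X):=\int_{U(n)}\sigma(uX)\,du .$$
Here $\vol$ is the Lebesgue measure of the image, so multiplicities are
ignored, and $du$ is the Haar probability measure. The problem is to bound
these quantities from below when $X$ is analytic of dimension $k$ and
passes through a given point.

If multiplicities are counted, the sum becomes the volume of $X$, and
Lelong's inequality \cite{Le} says that it is at least $\pi^k/k!$ when
$0\in X$. For curves, Alexander, Taylor and Ullman \cite{ATU} showed that
the multiplicities can be dropped: if $k=1$ and $0\in X$, then
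$\sigma(X)\ge\pi$. We prove the coordinate-free form of this statement in
all dimensions.

\medskip\noindent
{\bf Theorem 1.} {\it Let $X$ be the support of a positive $\ddc$-closed
current of bidimension $(k,k)$ in $B$, for instance an analytic subset of
pure dimension $k$. For every $p\in X$ we have
$$\overline\sigma(X)\ge\frac{\pi^k}{k!}\,(1-|p|^2)^k .$$
When $X$ is analytic of pure dimension $k$, equality holds if and only if
$X=(p+F)\cap B$, where $F$ is a linear subspace of dimension $k$ orthogonal
to $p$.}

\medskip
In higher dimension, Alexander \cite{Al} gave a multiplicity-free lower
bound for the measure of the set of linear subspaces that meet $X$, and
Klartag \cite{Kl} studied the related question of the Gaussian measure of
tubes around analytic sets. As far as we know, no sharp bound for the
volumes of projections was known for $k\ge2$. Since
$\overline\sigma(X)$ is at most the volume of $X$, the theorem refines
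Lelong's inequality and, for analytic sets, its off-centre version due to
Alexander--Osserman and Brendle--Hung \cite{AO,BH}. It needs no assumption
on the Lelong numbers of the current.

The stronger statement that $\sigma(X)\ge\pi^k/k!$ in {\it every}
orthonormal basis is not proved here, and we do not know whether it is true.
We establish it after saturating the projections by rotations
(Proposition 7), and for cones and for graphs over the ball of $\C^2$
(Proposition 8). In general we obtain it up to a factor $k!$ (Remark 9a).

Let us fix some notation (see \cite{Ch} for the basic facts on analytic
sets). The symbols $dE$, $dM$ and $d\xi$ stand for the invariant probability
measures on Grassmannians and on unit spheres. If $\pi_E$ is the orthogonal
projection onto a $k$-dimensional subspace $E$, then
$$\overline\sigma(X)=\binom nk\int\vol\pi_E(X)\,dE .$$
We write $B_\rho$ for the ball of radius $\rho$ centred at $0$, $S_\rho$ for
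its boundary, $\Delta$ for the unit disc, $\T$ for the unit circle and $|A|$
for the normalized length of $A\subset\T$. For a set $K\subset\C^n$, an
affine function $f$ and $t>0$, put
$$A_t(K,f):=\{\theta\in\T:\ t\theta\in f(K)\}.$$

The idea is to regroup the affine planes of codimension $k$ according to
the subspace that they span with $p$. Inside such a subspace they are
hyperplanes, and a single Jensen measure controls all of them. The first
lemma provides this measure. It rests on a maximum principle which is
essentially known, see \cite{Sl,FS}; we include a proof.

\medskip\noindent
{\bf Lemma 2.} {\it Let $X$ and $p$ be as in Theorem 1. Let $M$ be a linear
subspace of dimension $n-k+1$, let $|p|<\rho<1$, and put
$K:=X\cap(p+M)\cap\overline B_\rho$. There is a probability measure $\mu$
on $K\cap S_\rho$ such that $u(p)\le\int u\,d\mu$ for every function $u$
which is continuous and plurisubharmonic near $K$.}

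\begin{pf}
Let $T$ be the current with support $X$. We first show that
$u(p)\le\max_{K\cap S_\rho}u$, the maximum over the empty set being
$-\infty$. Suppose instead that $u(p)>c>\max_{K\cap S_\rho}u$. After
regularization, we may assume that $u$ is smooth and strictly
plurisubharmonic near the closure of a bounded neighbourhood $W$ of $K$.

Let $\ell:\C^n\to\C^{k-1}$ be an affine map whose zero set is $p+M$. Put
$Y:=X\cap\overline W\cap\overline B_\rho$ and
$Y':=Y\setminus(W\cap B_\rho)$. The set $Y'$ is compact, and
$Y'\cap\{\ell=0\}=K\cap S_\rho$. So for $N$ large, the function
$v:=u-N|\ell|^2$ satisfies $v<c$ on $Y'$ and $v>c$ on a small closed ball
$W_0\subset W\cap B_\rho$ centred at $p$. These two properties persist when
$\ell$ is slightly perturbed, $N$ and $W_0$ being fixed.

Choose a smooth convex function $\chi$ which vanishes on $(-\infty,c]$ and
satisfies $\chi'>0$ on $(c,+\infty)$. Choose a cut-off function $\eta\ge0$
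with support in $W\cap B_\rho$, equal to $1$ near $Y\cap\{v\ge c\}$. Put
$\Theta:=(\ddc|\ell|^2)^{k-1}$. We have $\ddc|\ell|^2\wedge\Theta=0$, and
$\ddc(\eta\chi(v))=\eta\,\ddc\chi(v)$ at the points of $X$. Since
$\ddc T=0$,
$$0=\int T\wedge\eta\,\big(\chi'(v)\,\ddc u+\chi''(v)\,dv\wedge d^cv\big)
\wedge\Theta .$$
Both terms are positive measures. Hence the mass of
$T\wedge\ddc|z|^2\wedge\Theta$ on $W_0$ is zero. This mass is a polynomial in
the coefficients of $\ell$ and their conjugates. As it vanishes on an open
set, it vanishes for all $\ell$. Taking coordinate projections for $\ell$
and summing, we find $T\wedge(\ddc|z|^2)^k=0$ on $W_0$. This contradicts
$p\in\supp T$.

For a real continuous function $g$ on $K\cap S_\rho$, put
$q(g):=\inf_u\max\,(g+u-u(p))$, where $u$ runs over the functions of the
statement. By what precedes, $q$ is finite and sublinear, and
$q(g)\le\max g$. The Hahn--Banach theorem gives a linear form $\mu\le q$.
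It is a probability measure, and it has the required property because
$q(u(p)-u)\le0$.
\end{pf}

The next lemma is a form of the classical subordination principle.

\medskip\noindent
{\bf Lemma 3.} {\it With the notation of Lemma 2, let $f$ be an affine
function with $f(p)=0$. Then $|A_t(K,f)|\ge\mu\{|f|>t\}$ for every $t>0$.}

\begin{pf}
Let $A\subset\T$ be an open set containing $A_t(K,f)$. Let $h$ be the
function equal to $1$ on $\{|w|\ge t\}$ and to the Poisson integral of the
indicator function of $tA$ on $\{|w|<t\}$. It is continuous and
superharmonic outside the compact set $t(\T\setminus A)$, which does not
meet $f(K)$. Applying Lemma 2 to $-h\circ f$, we get
$$|A|=h(0)\ge\int h\circ f\,d\mu\ge\mu\{|f|>t\}.$$
It remains to take the infimum over $A$.
\end{pf}

\noindent
{\bf Remark 4.} The equality case requires a strict version of Lemma 3.
Let $\Gamma$ be a closed irreducible curve in $B$ through $p$. On its
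normalization, consider the component of $\{|z|<\rho\}$ containing a fixed
preimage of $p$. Let $\mu_\rho$ be the image in $\Gamma$ of the harmonic
measure of this component at that point, and let $\mu$ be a weak limit of
the $\mu_\rho$ as $\rho\to1$. Then $\mu$ is carried by
$\overline\Gamma\cap S_1$ and has barycentre $p$.

For $f$ as in Lemma 3, the set $A:=A_t(\Gamma,f)$ is open, and the function
$h\circ f$ built from $A$ is superharmonic on the normalization. Therefore
$|A|\ge\mu\{|f|>t\}$. Suppose that $0<|A|<1$. Then $h\circ f$ is not
constant and attains its maximum $1$, so it is not harmonic. The difference
$h(0)-\int h\circ f\,d\mu_\rho$ is thus positive for $\rho$ close to $1$,
and it does not decrease with $\rho$. So in this case
$|A|>\mu\{|f|>t\}$.

\medskip
We now express $\overline\sigma(X)$ in terms of slices, by a formula of
Blaschke--Petkantschin type. For $M$ of dimension $n-k+1$ and a unit vector
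$\xi\in M$, put
$$X_M:=X\cap(p+M),\qquad f_\xi(z):=\langle z-p,\xi\rangle,$$
$$J(M):=\binom nk\int d\xi\int_0^\infty|A_t(X_M,f_\xi)|\;d(t^{2k}).$$

\noindent
{\bf Lemma 5.} {\it For every closed subset $X$ of $B$ and every point $p$,
we have
$\displaystyle\overline\sigma(X)=\frac{\pi^k}{k!}\int J(M)\,dM$.}

\begin{pf}
All the sets involved are countable unions of compact sets. Polar
coordinates in $E$, centred at $\pi_E(p)$, give
$$\vol\pi_E(X)=\frac{\pi^k}{k!}\int d\xi\int_0^\infty
\big|\{\theta\in\T:\ \pi_E(p)+t\theta\xi\in\pi_E(X)\}\big|\;d(t^{2k}),$$
where $\xi$ runs over the unit sphere of $E$. Put $M:=\C\xi\oplus E^\perp$.
The point $\pi_E(p)+w\xi$ belongs to $\pi_E(X)$ if and only if $X$ meets
$p+w\xi+E^\perp$, that is, if and only if $w\in f_\xi(X_M)$.

The map $(E,\xi)\mapsto(M,\xi)$ is an equivariant bijection between two
homogeneous spaces of $U(n)$. So it sends $dE\,d\xi$ to $dM\,d\xi$, and the
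formula follows.
\end{pf}

\noindent
{\bf End of the proof of Theorem 1.} Fix $M$ and $\rho$, and let $\mu$ be
given by Lemma 2. This measure does not depend on $\xi$. Its barycentre is
$p$, so $\int|z-p|^2d\mu=\rho^2-|p|^2$. Since $\dim M=n-k+1$, we have for
$v\in M$
$$\int|\langle v,\xi\rangle|^{2k}\,d\xi=\frac{k!\,(n-k)!}{n!}\,|v|^{2k}.$$
Lemma 3 and H\"older's inequality then give
\begin{equation}\label{chain}
J(M)\ge\binom nk\iint|f_\xi|^{2k}\,d\mu\,d\xi
=\int|z-p|^{2k}\,d\mu\ge(\rho^2-|p|^2)^k .
\end{equation}
Letting $\rho\to1$, we get $J(M)\ge(1-|p|^2)^k$ for every $M$. Lemma 5
yields the inequality of the theorem.

If $X=(p+F)\cap B$ with $F$ orthogonal to $p$, then $X$ is a ball of radius
$\sqrt{1-|p|^2}$. By the Cauchy--Binet formula, $\sigma(uX)$ equals its
volume for every $u$, so equality holds.

Conversely, assume that $X$ is analytic of pure dimension $k$ and that
equality holds. Then $J(M)=(1-|p|^2)^k$ for almost every $M$; fix such an
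$M$. The set $X_M$ has positive dimension at $p$, so it contains a closed
irreducible curve $\Gamma$ through $p$. The computation (\ref{chain}) is
valid with $\rho=1$ and with the measure $\mu$ of Remark 4, and all its
inequalities are now equalities. By Remark 4, for almost every $(\xi,t)$,
$$|A_t(X_M,f_\xi)|=|A_t(\Gamma,f_\xi)|=\mu\{|f_\xi|>t\}\in\{0,1\}.$$

Put $R(\xi):=\sup_\Gamma|f_\xi|$. For $0<t<R(\xi)$ the open set
$A_t(\Gamma,f_\xi)$ is not empty. The common value above is therefore $1$
for $t<R(\xi)$ and $0$ for $t>R(\xi)$. It follows that the continuous
function $R$ depends only on $M$, and not on $\Gamma$. It also follows that
$$R(\xi)=|\langle z-p,\xi\rangle|\qquad
\mbox{for all $z\in\supp\mu$ and all $\xi$}.$$
So $\Gamma$ is the intersection of $B$ with a complex line through $p$, and
this line is determined by $R$. The measure $\mu$ is then the Poisson
measure of this disc at $p$. Since $|z-p|$ is constant on its support, $p$
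is the centre of the disc. In other words, the direction of the line is
orthogonal to $p$.

Let $Z\subset\P^{n-1}$ be the set of directions of the lines through $p$
whose intersection with $B$ lies in $X$. It is algebraic, of dimension at
most $k-1$. We have just seen that almost every $\P(M)$ meets $Z$ in exactly
one point, and that this point lies in $\P(p^\perp)$. Hence the part of $Z$
of dimension $k-1$ has degree one and is contained in $\P(p^\perp)$. So $X$
contains a flat ball $X_0=(p+F)\cap B$ with $F$ orthogonal to $p$.

Suppose that $X\ne X_0$, and let $q\notin X_0$ be a regular point of $X$.
Some complex hyperplane through $q$ misses the compact convex set
$\overline X_0$. The open set of those $E$ for which
$\pi_E(q)\notin\pi_E(\overline X_0)$ is therefore not empty. For almost
every such $E$, the map $\pi_E$ is a local biholomorphism on $X$ at $q$, so
$\vol\pi_E(X)>\vol\pi_E(X_0)$. This gives
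$\overline\sigma(X)>\overline\sigma(X_0)$, a contradiction.
\hfill$\square$

\medskip
When $p=0$, the comparison with a linear subspace holds at each distance
separately.

\medskip\noindent
{\bf Corollary 6.} {\it Let $X$ be as in Theorem 1, with $0\in X$, and let
$0<t<1$. A random complex affine subspace of codimension $k$ at distance $t$
from the origin meets $X$ with probability at least $(1-t^2)^{n-k}$. Linear
subspaces of dimension $k$ attain this bound.}

\begin{pf}
As in Lemma 5, this probability equals
$\iint|A_t(X_M,f_\xi)|\,d\xi\,dM$. For $z\in M\cap S_\rho$ and $t<\rho$,
the set of $\xi$ with $|\langle z,\xi\rangle|>t$ has measure
$(1-t^2/\rho^2)^{n-k}$. We apply Lemma 3 and let $\rho\to1$. If $X$ is
linear, then $X_M$ is a disc for almost every $M$, and there is equality.
\end{pf}

From now on the basis is fixed. For $S\subset\C^k$, denote by $S^\circ$ the
union of the images of $S$ under the rotations
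$(z_j)\mapsto(\theta_jz_j)$, with $\theta_j\in\T$.

\medskip\noindent
{\bf Proposition 7.} {\it Let $X$ be an analytic subset of $B$ of pure
dimension $k$, and let $p\in X$. Then
$$\sum_{\#I=k}\vol\big(\pi_I(X)^\circ\big)\ge\frac{\pi^k}{k!}(1-|p|^2)^k .$$}

\begin{pf}
Put $x_I(z):=(|z_i|^2)_{i\in I}$, and let $\lambda$ be the Lebesgue measure
in these real variables. We have
$\vol(\pi_I(X)^\circ)=\pi^k\lambda(x_I(X))$. We prove the following more
general claim by induction on $k\ge0$.

Let $X$ be an analytic subset of $\{|z|^2<R\}$, of dimension at least $k$ at
each of its points, and let $p\in X$. Let $m=(m_1,\dots,m_n)$ satisfy
$m_j\ge|p_j|^2$ and $s_0:=\sum m_j<R$. Put
$Q_I(X,m):=x_I(X)\cap\prod_{i\in I}(m_i,+\infty)$. Then
$$\sum_{\#I=k}\lambda\big(Q_I(X,m)\big)\ge\frac{(R-s_0)^k}{k!}.$$

For $k=0$ both sides equal $1$. Let $k\ge1$ and $\epsilon>0$. A component
of $X$ through $p$ is path connected and not compact. So there is a path
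$\gamma:[0,1]\to X$ with $\gamma(0)=p$ and $|\gamma(1)|^2\ge R-\epsilon$.
Consider the continuous non-decreasing functions
$$m_j(t):=\max\Big(m_j,\ \max_{t'\le t}|\gamma_j(t')|^2\Big),\qquad
s(t):=\sum_jm_j(t).$$
For $m_i<x\le m_i(1)$, let $t_i(x)$ be the first time at which $m_i(t)=x$.
At that time we have $|\gamma_i|^2=x$.

For $i\in I$, let $Q_{I,i}$ be the set of $(x_j)\in Q_I(X,m)$ such that
$x_i\le m_i(1)$ and $x_j>m_j(t_i(x_i))$ for all $j\in I\setminus\{i\}$.
For fixed $I$, these Borel sets are pairwise disjoint. Indeed, a point of
$Q_{I,i}\cap Q_{I,j}$ with $i\ne j$ would satisfy both
$t_j(x_j)>t_i(x_i)$ and the opposite inequality.

Fix $i$ and $x_i$, and put $t:=t_i(x_i)$. The slice
$X':=X\cap\{z_i=\gamma_i(t)\}$ is an analytic subset of the ball
$\{|z'|^2<R-x_i\}$ of $\C^{n-1}$, of dimension at least $k-1$ at each point.
It contains $\gamma(t)$. The fibre of $Q_{I,i}$ above $x_i$ contains
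$Q_{I\setminus\{i\}}\big(X',(m_j(t))_{j\ne i}\big)$. By induction, the sum
over $I\ni i$ of the measures of these fibres is at least $\varphi(s(t))$,
where $\varphi(s):=(R-s)^{k-1}/(k-1)!$ for $s<R$ and $\varphi(s):=0$
otherwise. Therefore
$$\sum_I\lambda\big(Q_I(X,m)\big)\ge\sum_i\int_0^1\varphi(s(t))\,dm_i(t)
=\int_{s_0}^{s(1)}\varphi(s)\,ds .$$
Since $s(1)\ge R-\epsilon$, the claim follows by letting $\epsilon\to0$.
\end{pf}

\noindent
{\bf Proposition 8.} {\it We have $\sigma(X)\ge\pi^k/k!$ in each of the
following cases.
\begin{enumerate}
\item $X$ is the intersection of $B$ with a cone of pure dimension $k$ and
vertex $0$.
\item $n=3$, $k=2$, and $X$ is the intersection of $B$ with the graph of a
function $\phi$ holomorphic on the unit ball of $\C^2$, with $\phi(0)=0$.
\end{enumerate}}

\begin{pf}
1. If the cone has degree $d$, the volume of $X$ is $d\pi^k/k!$. This is the
sum of the volumes of the $\pi_I(X)$ counted with multiplicity. By B\'ezout's
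theorem, the multiplicities are at most $d$ almost everywhere.

2. Let $r_1,r_2,r_3>0$ with $\sum r_j^2<1$, and put
$\psi(z):=\phi(r_1z_1,r_2z_2)/r_3$. This function is holomorphic near
$\overline\Delta^2$. For $a\in\T$, define
$$Z:=\{z\in\overline\Delta^2:\ \psi(z)=a\},\qquad
A_j(a):=\{z_j:\ z\in Z\}\cap\T,\qquad g_a:=\frac{a+\psi}{a-\psi}.$$
We claim that, for the Haar probability measure on $\T^2$,
\begin{equation}\label{kernel}
\int_{\T^2}(\Rea g_a)^+\ge1-|A_1(a)|-|A_2(a)| .
\end{equation}

We may assume that the right-hand side is positive. Choose non-empty finite
unions of open arcs $U_j\supset A_j(a)$ with $|U_1|+|U_2|<1$, the arcs of
each $U_j$ having disjoint closures. Denote by $\omega(\cdot,U)$ the
harmonic measure of $U$ in $\Delta$. Let $H_j$ be the holomorphic function
with $\Rea H_j=\omega(\cdot,U_j)$ and $H_j(0)=|U_j|$. Let $\chi_j$ be a
conformal map from $\Delta$ onto the strip $\{0<\Rea w<1\}$ with
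$\chi_j(0)=|U_j|$. Then $\Rea\chi_j=\omega(\cdot,J_j)$ for an open arc $J_j$
of length $|U_j|$. The map $b_j:=\chi_j^{-1}\circ H_j$ extends continuously
to $\overline\Delta$ and is unimodular on $\T$, so it is a finite Blaschke
product. It satisfies
$$b_j(0)=0,\qquad b_j(U_j)\subset J_j,\qquad
\omega(z,U_j)=\omega(b_j(z),J_j).$$

For $\alpha\in\T$, put
$D_\alpha:=\{z\in\overline\Delta^2:\ b_2(z_2)=\alpha b_1(z_1)\}$. This set is
contained in $\Delta^2\cup\T^2$. Call $\alpha$ {\it good} if the arcs $J_1$
and $\overline\alpha J_2$ have disjoint closures. The good $\alpha$ form a
set of length $1-|U_1|-|U_2|$.

If $\alpha$ is good, then $D_\alpha\cap Z=\varnothing$. On $\T^2$ this
follows from $Z\cap\T^2\subset U_1\times U_2$. In $\Delta^2$, consider the
pluriharmonic function $\omega(z_1,U_1)+\omega(z_2,U_2)$. Its lower limits
at the boundary of the curve $Z\cap\Delta^2$ are at least $1$, so it is at
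least $1$ on this curve. On $D_\alpha\cap\Delta^2$ it equals
$\omega(w,J_1)+\omega(w,\overline\alpha J_2)$ with $w=b_1(z_1)$, which is
less than $1$.

We now use the averaging operators of Aleksandrov and Clark, see \cite{CMR}.
For $g$ holomorphic near $D_\alpha$ and for generic $w$, put
$$G(w):=\sum_{b_1(z_1)=w,\ b_2(z_2)=\alpha w}
g(z)\,\frac{w}{z_1b_1'(z_1)}\,\frac{\alpha w}{z_2b_2'(z_2)} .$$
Near any $w_0\in\overline\Delta$, the residue theorem gives
$$G(w)=\frac1{(2\pi i)^2}\iint g(\zeta)\,
\frac{b_1(\zeta_1)}{b_1(\zeta_1)-w}\,
\frac{b_2(\zeta_2)}{b_2(\zeta_2)-\alpha w}\,
\frac{d\zeta_1}{\zeta_1}\frac{d\zeta_2}{\zeta_2},$$
the integral being taken over small circles around the points of
$b_1^{-1}(w_0)$ and $b_2^{-1}(\alpha w_0)$. So $G$ is holomorphic near
$\overline\Delta$, and $G(0)=g(0)$.

On $\T$ we have $zb_j'/b_j=|b_j'|>0$. The mean value formula for $G$
therefore reads $g(0)=\int g\,d\nu_\alpha$, where $\nu_\alpha$ is a positive
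measure on $\T^2$. By a change of variables, the average of the $\nu_\alpha$
over $\alpha\in\T$ is the Haar measure. For good $\alpha$ we may take
$g=g_a$, and we obtain $\int(\Rea g_a)^+d\nu_\alpha\ge g_a(0)=1$.
Integrating over the good $\alpha$ and letting $|U_j|$ tend to $|A_j(a)|$,
we get (\ref{kernel}).

Since $\Rea g_a$ is the Poisson kernel evaluated at $\psi$, the average of
$(\Rea g_a)^+$ over $a$ is the indicator function of $\{|\psi|<1\}$. Let
$\zeta$ be uniformly distributed on the torus $\{|\zeta_j|=r_j\}$. The
closed polydisc of radii $r_j$ lies in $B$, so averaging (\ref{kernel}) over
$a$ gives
$$\sum_{\#I=2}\operatorname{Prob}\big(\pi_I(\zeta)\in\pi_I(X)\big)\ge1 .$$
Averaging over the radii, the same holds for $\zeta$ uniformly distributed on
$S_\rho$, with $\rho<1$. In that case $\pi_I(\zeta)$ is uniformly
distributed in the ball of radius $\rho$ of $\C^2$. Hence
$\sigma(X)\ge\pi^2\rho^4/2$, and we let $\rho\to1$.
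\end{pf}

\noindent
{\bf Remarks 9.} {\bf a.} Let $X$ be an analytic subset of $\{|z|^2<R\}$, of
dimension at least $k$ at each point, and let $p\in X$. In every orthonormal
basis,
$$\sigma(X)\ge\frac{\pi^k}{(k!)^2}(R-|p|^2)^k .$$
For $k=1$ this is the inequality of \cite{ATU}. It follows from Lemma 3,
applied to a curve through $p$ and to the functions $z_j-p_j$. For $k\ge2$,
put $d_j(a):=\inf\{|z|^2:\ z\in X,\ z_j=a\}$. The case $k=1$ gives
$\sum_j\vol\{d_j\le s\}\ge\pi(s-|p|^2)$ for $|p|^2<s<R$. Fubini's theorem
and induction on the slices $\{z_j=a\}$ then give
$$k\,\sigma(X)\ge\frac{\pi^{k-1}}{((k-1)!)^2}\sum_j\int_{\{d_j<R\}}
(R-d_j)^{k-1}\ge\frac{\pi^k\,(R-|p|^2)^k}{k\,((k-1)!)^2}.$$

{\bf b.} For a fixed basis, the value $\pi^k/k!$ does not characterize
linear subspaces. On the Fermat cone $z_1^d+\dots+z_n^d=0$, the $d$ points of
a generic fibre of each $\pi_I$ have the same norm. The proof of
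Proposition 8 then gives $\sigma(X)=\pi^k/k!$ with $k=n-1$. By Theorem 1,
$\overline\sigma(X)$ is strictly larger as soon as $d\ge2$.

{\bf c.} Whether $\sigma(X)\ge\pi^k/k!$ holds for every analytic set through
the origin, in every basis, remains open, even for surfaces in $\C^3$. In
the proof of Proposition 8, the graph assumption is what provides the single
function $g_a$. We do not know what should replace it when there are several
sheets.

\end{document}
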